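\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{lem}{Lemma}
\newtheorem*{theoremRS}{Theorem RS}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of Chebyshev's bias for products of $k$ primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the Riemann Hypothesis for Dirichlet $L$-functions and a simplicity hypothesis on their zeros, Meng found explicit formulas, valid in mean square, for the race between two residue classes among the integers with exactly $k$ prime factors, counted with or without multiplicity. We give a short proof that stays to the right of the critical line. It consists of one induction on $k$, Plancherel's theorem, and dominated convergence. The same argument allows multiple zeros and a zero at $s=\frac12$, and it evaluates the mean square of the error term exactly.
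\end{abstract}

\section{Introduction and statement of results}

Let $\Omega(n)$ and $\omega(n)$ count the prime factors of $n$ with and without multiplicity, and let $f$ be either of these functions. For $k\ge1$ and distinct reduced residue classes $a,b \bmod q$, put
\[
\Delta_{f_k}(x;q,a,b)=\sum_{\substack{n\le x,\ f(n)=k\\ n\equiv a \bmod q}}1\ -\sum_{\substack{n\le x,\ f(n)=k\\ n\equiv b \bmod q}}1 .
\]
We write $\delta_{f_k}(q;a,b)$ for the logarithmic density, when it exists, of the set of integers $n$ with $\Delta_{f_k}(n;q,a,b)>0$. The study of these densities goes back to Chebyshev's remark of 1853 that $\Delta_{\Omega_1}(x;4,3,1)$ tends to be positive. It involves three hypotheses on the non-trivial zeros (those with $0<\Re s<1$) of the functions $L(s,\chi)$ with $\chi\ne\chi_0 \bmod q$:
\begin{itemize}
\item[1)] ${\rm ERH}_q$: every such zero has the form $\frac12+i\gamma_\chi$ with $\gamma_\chi$ real;
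\item[2)] ${\rm SH}_q$: every such zero is simple and different from $\frac12$;
\item[3)] ${\rm LI}_q$: the ordinates $\gamma_\chi\ge0$, listed for all $\chi$ and with multiplicity, are linearly independent over $\mathbb Q$. This implies ${\rm SH}_q$.
\end{itemize}

Under ${\rm ERH}_q$ and ${\rm LI}_q$, Rubinstein and Sarnak \cite{RS} determined $\delta_{\Omega_1}(q;a,b)$. Ford and Sneed \cite{FS} proved that the bias is reversed for $\Omega(n)=2$. Meng \cite{Meng} then treated every $k$ and both choices of $f$, and so established Hudson's conjecture that for $f=\Omega$ the direction of the bias alternates with $k$.

All of this work starts from the orthogonality relation
\begin{equation}\label{orth}
\Delta_{f_k}(x;q,a,b)=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\bigl(\overline\chi(a)-\overline\chi(b)\bigr)\psi_k(x,\chi),
\qquad
\psi_k(x,\chi):=\sum_{\substack{n\le x\\ f(n)=k}}\chi(n).
\end{equation}
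The Dirichlet series attached to $\psi_k$ has a logarithmic branch point at each zero of $L(s,\chi)$ on the critical line. Meng applies Perron's formula and crosses that line with a Hankel contour around every branch point. The hard part is to add up the errors from all these contours, since zeros may lie very close together. Such contours are also used in later work on related races, for example \cite{Gor}.

The formulas in question are statements about mean squares, so it is not necessary to recover $\psi_k(x,\chi)$ at individual points. We apply Plancherel's theorem on the line $\Re s=\frac12+\eps$ and let $\eps\to0$. In the limit each singularity contributes separately, and a crude bound in terms of the nearest one justifies the passage to the limit. There is no contour to move, no sum over pairs of zeros, and no estimate involving the gaps between zeros. The bias comes from the same calculation as the oscillating terms.

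Let $N(q,a)$ be the number of square roots of $a$ modulo $q$, and set
\[
\beta=\frac{N(q,a)-N(q,b)}{\phi(q)},\qquad
\eta=\begin{cases}-1&\text{if } f=\Omega,\\ +1&\text{if } f=\omega.\end{cases}
\]
The two cases of the following statement are the main theorems of Meng \cite[Theorems 1 and 2]{Meng}, where the final bound is $(\log T)^2/T$.

\begin{theorem}\label{thm-main}
Assume ${\rm ERH}_q$ and ${\rm SH}_q$, and fix $k\ge1$ and $T\ge2$. For $x>e$,
\begin{align*}
\Delta_{f_k}(x;q,a,b)=\frac{\sqrt x\,(\log\log x)^{k-1}}{(k-1)!\,\log x}
\Bigg\{&\frac{(-1)^k}{\phi(q)}\sum_{\chi\ne\chi_0}\bigl(\overline\chi(a)-\overline\chi(b)\bigr)
\sum_{|\gamma_\chi|\le T}\frac{x^{i\gamma_\chi}}{\frac12+i\gamma_\chi}\\
&+\frac{\eta^k\beta}{2^{k-1}}+\Sigma_{f_k}(x,T)\Bigg\},
\end{align*}
where
\[
\limsup_{Y\to\infty}\frac1Y\int_1^Y|\Sigma_{f_k}(e^y,T)|^2\,dy\ll_q\frac{\log T}{T}.
\]
\end{theorem}

For $y>1$, let $E_{f_k}(y)=(k-1)!\,ye^{-y/2}(\log y)^{1-k}\Delta_{f_k}(e^y;q,a,b)$. Use the case $f=\Omega$, $k=1$ to eliminate the sum over zeros, and let $T\to\infty$. This gives \cite[Corollaries 1.1 and 2.1]{Meng}.

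\begin{coro}\label{coro}
Under ${\rm ERH}_q$ and ${\rm SH}_q$, for each $k\ge1$,
\[
\lim_{Y\to\infty}\frac1Y\int_1^Y\Bigl|E_{f_k}(y)-(-1)^{k-1}\bigl(E_{\Omega_1}(y)+\beta\bigr)-\frac{\eta^k\beta}{2^{k-1}}\Bigr|^2dy=0 .
\]
\end{coro}

We deduce Theorem \ref{thm-main} from a result for a single character, which does not need ${\rm SH}_q$. For real $\gamma$, define
\begin{equation}\label{def-m}
m_\gamma=\operatorname*{ord}_{s=\frac12+i\gamma}L(s,\chi)-
\begin{cases}\eta/2&\text{if $\gamma=0$ and $\chi$ is real},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm-char}
Let $\chi\ne\chi_0$, assume the Riemann Hypothesis for $L(s,\chi)$, and fix $k\ge1$ and $T\ge2$. For $x>e$,
\[
\psi_k(x,\chi)=\frac{(-1)^k\sqrt x\,(\log\log x)^{k-1}}{(k-1)!\,\log x}
\Bigg\{\sum_{|\gamma|\le T}\frac{m_\gamma^k\,x^{i\gamma}}{\frac12+i\gamma}+\Sigma_T(\log x)\Bigg\},
\]
where
\[
\lim_{Y\to\infty}\frac1Y\int_1^Y|\Sigma_T(y)|^2\,dy=V(T):=\sum_{|\gamma|>T}\frac{m_\gamma^{2k}}{\frac14+\gamma^2}<\infty .
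\]
Both sums run over distinct $\gamma$ with $m_\gamma\ne0$.
\end{theorem}

For completeness we also recover the densities \cite[Theorem 3]{Meng}. As in \cite{FS,Meng}, this step uses the limiting distribution for primes \cite{RS}, which plays no part in the proofs of Theorems \ref{thm-main} and \ref{thm-char}.

\begin{theoremRS}
Under ${\rm ERH}_q$ and ${\rm LI}_q$, if $y$ is uniform on $[1,Y]$ and $Y\to\infty$, then $E_{\Omega_1}(y)+\beta$ converges in distribution to
\[
X=\frac2{\phi(q)}\sum_{\chi\ne\chi_0}|\chi(a)-\chi(b)|\sum_{\gamma_\chi>0}\frac{\cos\theta_{\gamma_\chi}}{|\frac12+i\gamma_\chi|},
\]
where the $\theta_{\gamma_\chi}$ are independent and uniform on $[0,2\pi]$.
\end{theoremRS}

\begin{theorem}\label{thm-density}
Under ${\rm ERH}_q$ and ${\rm LI}_q$, the density $\delta_{f_k}=\delta_{f_k}(q;a,b)$ exists for every $k\geq 1$, and
\[
\delta_{f_k}=\mathbb P\bigl(X\le\eta^k2^{1-k}\beta\bigr).
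\]
It equals $\frac12$ if both or neither of $a,b$ are squares modulo $q$. If $b$ is a square and $a$ is not, then $\delta_{\omega_k}$ increases strictly to $\frac12$ as $k\to\infty$, and $\delta_{\Omega_k}-\frac12=(-1)^k(\delta_{\omega_k}-\frac12)$.
\end{theorem}

\noindent\textbf{Remark 1.} The shape of the coefficients in Theorem \ref{thm-char} is not new. The factor $m_\gamma^2$ occurs for $k=2$ in \cite[Section 3]{FS}. Devin and Meng \cite{DM} obtained the coefficients $m_\gamma^k$, including the shift by $\pm\frac12$, over $\mathbb F_q[t]$, where the $L$-functions are polynomials.

\medskip
\noindent\textbf{Remark 2.} Lemma \ref{lem-rec} below is a differentiated counterpart of the Newton identities used in \cite{Meng}. Its generating variable $z$ goes back to Selberg \cite{Sel}, and Porritt \cite{Por} uses the corresponding factorization through $L(s,\chi)$ and $L(2s,\chi^2)$ for polynomials. Plancherel's identity for Dirichlet series is standard \cite[Section 5.1]{MV}, and reading off a long-range mean square from the small-scale behaviour of a transform is an idea of Wiener \cite{Wie}. What we add is the observation that these tools, together with Lemma \ref{lem-local}, suffice for the whole problem.

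\section{A recursion for the Dirichlet series and the origin of the bias}

Until the end of Section \ref{sec-mean}, $\chi$ is a non-principal character modulo $q$ whose $L$-function satisfies the Riemann Hypothesis. We write $s=\sigma+it$ and $\tau=|t|+3$. Implied constants may depend on $q$ and on the indices $j,k$.

We need three classical, unconditional facts; see \cite[Theorem 10.17]{MV} for (A), \cite[Lemma 12.6]{MV} for (B), and \cite[Theorems 6.7 and 11.4]{MV} for (C). In (A) and (B), $\rho'$ runs over the non-trivial zeros of $L(s,\chi)$ with multiplicity.
\begin{itemize}
\item[(A)] There are $O(\log\tau)$ zeros with $|\Im\rho'-t|\le1$.
\item[(B)] For $\frac12\le\sigma\le2$, we have $\displaystyle\frac{L'}L(s,\chi)=\sum_{|\Im\rho'-t|\le1}\frac1{s-\rho'}+O(\log\tau)$.
\item[(C)] For every character $\xi\bmod q$ and $\sigma\ge1$, we have $L(s,\xi)\ne0$ and $\displaystyle\frac{L'}L(s,\xi)=-\frac{\mathbf 1_{\xi=\chi_0}}{s-1}+O(\log\tau)$.
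\end{itemize}
Imprimitive characters cause no difficulty, since the Euler factors at primes dividing $q$ change $L'/L$ by $O(1)$ when $\sigma\ge\frac12$.

\subsection{The recursion}

For $\sigma>1$ and $k\ge0$, let $F_k(s)=\sum_{f(n)=k}\chi(n)n^{-s}$. In particular $F_0=1$.

\begin{lem}\label{lem-rec}
For $k\ge1$ and $\sigma>1$,
\begin{equation}\label{rec}
F_k'(s)=\sum_{j=1}^kQ_j(s)F_{k-j}(s),
\end{equation}
where
\[
Q_1(s)=\frac{L'}L(s,\chi)+\eta\frac{L'}L(2s,\chi^2)+G_1(s),\qquad
Q_2(s)=-\eta\frac{L'}L(2s,\chi^2)+G_2(s),
\]
$Q_j=G_j$ for $j\ge3$, and each $G_j$ is holomorphic and bounded in $\sigma>\frac25$.
\end{lem}

\begin{proof}
Put $w_p=\chi(p)p^{-s}$. For $\sigma>1$ and $|z|<1$, the series $\sum_{k\ge0}F_k(s)z^k=\sum_n z^{f(n)}\chi(n)n^{-s}$ equals
\[
\prod_p(1-zw_p)^{-1}\quad(f=\Omega),\qquad\qquad
\prod_p\Bigl(1+\frac{zw_p}{1-w_p}\Bigr)\quad(f=\omega).
\]
Its logarithmic derivative with respect to $s$ is $\sum_{j\ge1}Q_j(s)z^j$, where
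\[
Q_j=-\sum_pw_p^j\log p\quad(f=\Omega),\qquad\qquad
Q_j=(-1)^j\sum_p\frac{w_p^j\log p}{(1-w_p)^{j+1}}\quad(f=\omega).
\]
These expansions converge absolutely and locally uniformly, since $\sigma>1$ and $|w_p|<\frac12$. Comparing coefficients of $z^k$ gives \eqref{rec}. Finally,
\[
\frac{L'}L(s,\chi)=-\sum_p(w_p+w_p^2+\cdots)\log p,\qquad
\frac{L'}L(2s,\chi^2)=-\sum_p(w_p^2+w_p^4+\cdots)\log p .
\]
So the terms in $w_p$ and $w_p^2$ cancel in each $G_j$. What remains is a sum over $p$ of functions that are holomorphic and $O(p^{-6/5}\log p)$ in $\sigma>\frac25$.
\end{proof}

\subsection{Behaviour near the critical line}

Let $\Gamma$ be the set consisting of the ordinates of the non-trivial zeros of $L(s,\chi)$ together with all the integers. From now on $\gamma$ denotes an element of $\Gamma$, and
\[
\rho=\tfrac12+i\gamma,\qquad \ell_\gamma=\log(|\gamma|+3).
\]
Thus $\rho$ need not be a zero. By (A), we have $m_\gamma\ll\ell_\gamma$ and
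\begin{equation}\label{conv}
\sum_{\gamma\in\Gamma}\frac{\ell_\gamma^{2k}}{|\rho|^2}<\infty .
\end{equation}
In particular, $V(T)$ is finite and tends to $0$ as $T\to\infty$.

Let $I_\gamma$ be the set of real $t$ for which $\gamma$ is a nearest point of $\Gamma$. These intervals cover $\mathbb R$ and overlap only at endpoints. Each $I_\gamma$ contains $\gamma$ in its interior and lies in $[\gamma-\frac12,\gamma+\frac12]$. If $t\in I_\gamma$ and $\frac12<\sigma\le2$, then $|s-\rho|\le2$, and neither the point $\frac12$ nor any non-trivial zero is closer to $s$ than $\rho$ is. Hence (A), (B) and (C) give
\begin{equation}\label{Qbound}
(s-\rho)Q_j(s)\ll\ell_\gamma\qquad(t\in I_\gamma,\ \tfrac12<\sigma\le2).
\end{equation}
Each $Q_j$ is holomorphic in $\sigma>\frac12$. On the line $\sigma=\frac12$, the function $\frac{L'}{L}(2s,\chi^2)$ has a pole only if $\chi$ is real, and then only at $s=\frac12$, with residue $-\frac12$. Therefore, by \eqref{def-m},
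\begin{equation}\label{Qres}
\lim_{s\to\rho}(s-\rho)Q_1(s)=m_\gamma .
\end{equation}

\begin{lem}\label{lem-local}
For each $k\ge1$, the function $F_k$ extends holomorphically to $\sigma>\frac12$ and has the following properties.

{\rm (i)} Uniformly for $\gamma\in\Gamma$ and $s=\frac12+\eps+it$ with $t\in I_\gamma$ and $0<\eps\le\frac32$,
\[
(s-\rho)F_k'(s)\ll\ell_\gamma^k\Bigl(\log\frac5\eps\Bigr)^{k-1},\qquad
F_k(s)\ll\ell_\gamma^k\Bigl(\log\frac5\eps\Bigr)^{k}.
\]

{\rm (ii)} For fixed $\gamma\in\Gamma$ and $u\in\mathbb R$, if $s=\rho+\eps(1+iu)$ and $\eps\to0^+$, then
\[
\frac{(s-\rho)F_k'(s)}{(\log\eps)^{k-1}}\to\frac{m_\gamma^k}{(k-1)!},\qquad
\frac{F_k(s)}{(\log\eps)^{k}}\to\frac{m_\gamma^k}{k!}.
\]
\end{lem}

\begin{proof}
The second assertions of (i) and (ii) hold for $F_0=1$, with $0^0=1$. Suppose that $F_0,\dots,F_{k-1}$ are holomorphic in $\sigma>\frac12$ and satisfy them. The right side of \eqref{rec} is then holomorphic in this half-plane, so $F_k$ extends to it as a primitive.

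The first bound in (i) follows from \eqref{rec} and \eqref{Qbound}, because $\ell_\gamma\ge1$ and $\log(5/\eps)\ge1$. For the second, integrate horizontally from $2+it$, where $|F_k|\le\zeta(2)$, and use $|s-\rho|\ge\sigma-\frac12$:
\[
F_k(s)\ll1+\ell_\gamma^k\int_\eps^{3/2}\Bigl(\log\frac5v\Bigr)^{k-1}\frac{dv}v\ll\ell_\gamma^k\Bigl(\log\frac5\eps\Bigr)^k .
\]

For (ii), multiply \eqref{rec} by $(s-\rho)/(\log\eps)^{k-1}$. The terms with $j\ge2$ are $O_\gamma(1/|\log\eps|)$ for small $\eps$. The term $j=1$ tends to $m_\gamma\cdot m_\gamma^{k-1}/(k-1)!$, by \eqref{Qres} and the induction hypothesis. This proves the first limit, which can be written as
\[
\frac{d}{d\eps}F_k\bigl(\rho+\eps(1+iu)\bigr)=\Bigl(\frac{m_\gamma^k}{(k-1)!}+o(1)\Bigr)\frac{(\log\eps)^{k-1}}{\eps}.
\]
Integrating in $\eps$ gives the second limit.
\end{proof}

\subsection{Origin of the bias}

Suppose that $\chi$ is real and $L(\frac12,\chi)\ne0$. The pole of $L(2s,\chi^2)$, which comes from the squares of primes, enters Lemma \ref{lem-local} exactly as a zero of order $m_0=-\eta/2$ at $s=\frac12$ would. Together with the sign $(-1)^k$, its term in Theorem \ref{thm-char} is the constant
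\begin{equation}\label{bias}
(-1)^k\,\frac{(-\eta/2)^k}{1/2}=\frac{\eta^k}{2^{k-1}} .
\end{equation}
So each additional prime factor halves the bias, and also reverses it when $f=\Omega$.

\section{Laplace integral representation}

\begin{lem}\label{lem-laplace}
For $k\ge1$ and $\sigma>\frac12$, the function $y\,\psi_k(e^y,\chi)e^{-\sigma y}$ belongs to $L^1(0,\infty)\cap L^2(0,\infty)$, and
\begin{equation}\label{laplace}
\int_0^\infty y\,\psi_k(e^y,\chi)e^{-sy}\,dy=-\frac{F_k'(s)}s+\frac{F_k(s)}{s^2}.
\end{equation}
\end{lem}

\begin{proof}
For $\sigma>1$, partial summation gives $F_k(s)/s=\int_0^\infty\psi_k(e^y,\chi)e^{-sy}dy$, and differentiation gives \eqref{laplace}.

Now fix $\sigma_0\in(\frac12,1)$. The Paley--Wiener theorem \cite[Theorem 19.2]{Rud} states that if $H$ is holomorphic in $\sigma>\sigma_0$ and $\sup_{\sigma>\sigma_0}\int_{\mathbb R}|H(\sigma+it)|^2dt<\infty$, then $H(s)=\int_0^\infty h(y)e^{-sy}dy$ there, for some $h$ with $h(y)e^{-\sigma_0y}\in L^2(0,\infty)$. It applies to the right side of \eqref{laplace}, which is $O_{\sigma_0}(\tau^{-1}\log^k\tau)$ by Lemma \ref{lem-local}(i) for $\sigma_0<\sigma\le2$, and trivially for $\sigma>2$. Uniqueness of Fourier transforms on the line $\sigma=2$ shows that $h(y)=y\,\psi_k(e^y,\chi)$ almost everywhere. For $\sigma>\sigma_0$, the function $h(y)e^{-\sigma y}$ is in $L^2$, and it is in $L^1$ by Cauchy--Schwarz. Since $\sigma_0$ was arbitrary, the lemma follows.
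\end{proof}

\section{Proof of the main theorems}

Fix $k\ge1$ and $T\ge2$, and put
\[
B(y)=(-1)^k(k-1)!\,ye^{-y/2}\psi_k(e^y,\chi),\qquad
c_\gamma=\frac{m_\gamma^k}\rho,\qquad
S_T(y)=\sum_{|\gamma|\le T}c_\gamma e^{i\gamma y}.
\]
In this notation $\Sigma_T(y)=B(y)/(\log y)^{k-1}-S_T(y)$ and $V(T)=\sum_{|\gamma|>T}|c_\gamma|^2$. The next lemma is Theorem \ref{thm-char} with an exponential weight in place of the sharp cutoff. We prove it in Section \ref{sec-mean}.

\begin{lem}\label{lem-mean}
We have
\begin{equation}\label{abel}
\lim_{\eps\to0^+}2\eps\int_0^\infty\Bigl|\frac{B(y)}{(\log(1/\eps))^{k-1}}-S_T(y)\Bigr|^2e^{-2\eps y}\,dy=V(T).
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-char}]
Take $\eps=1/Y$. For $Y\le y\le2Y$, we have $e^{-2\eps y}\ge e^{-4}$ and
\[
\Sigma_T(y)=\theta\Bigl(\frac{B(y)}{(\log Y)^{k-1}}-S_T(y)\Bigr)+(\theta-1)S_T(y),\qquad
\theta=\Bigl(\frac{\log Y}{\log y}\Bigr)^{k-1}=1+O\Bigl(\frac1{\log Y}\Bigr).
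\]
Since $S_T$ is bounded, Lemma \ref{lem-mean} gives $\limsup_{Y\to\infty}\frac1Y\int_Y^{2Y}|\Sigma_T|^2dy\le\frac12e^4V(T)$. Also, $\Sigma_T$ is bounded on each interval $(1,Y_0]$, because for $k\ge2$ we have $B(y)=0$ when $y<\log4$. Summing over $[Y/2,Y]$, $[Y/4,Y/2],\dots$, we obtain
\begin{equation}\label{upper}
\limsup_{Y\to\infty}\frac1Y\int_1^Y|\Sigma_T(y)|^2\,dy\le\tfrac12e^4V(T).
\end{equation}
This already suffices for Theorem \ref{thm-main}.

For the exact value, take $U>T$ and write $\Sigma_T=(S_U-S_T)+\Sigma_U$. The trigonometric polynomial $S_U-S_T$ has mean square $V(T)-V(U)$. By Minkowski's inequality and \eqref{upper} for $U$, the upper and lower limits of $(\frac1Y\int_1^Y|\Sigma_T|^2dy)^{1/2}$ are both $\sqrt{V(T)-V(U)}+O(\sqrt{V(U)})$. Now let $U\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Insert Theorem \ref{thm-char} into \eqref{orth}. Under ${\rm SH}_q$, every zero has $\gamma\ne0$ and $m_\gamma=1$, which gives the stated sum over zeros. The only other non-zero terms are those with $\gamma=0$ and $\chi$ real. By orthogonality,
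\[
N(q,a)=\frac1{\phi(q)}\sum_\chi\overline\chi(a)\sum_{r\bmod q}\chi^2(r)=\sum_{\chi\text{ real}}\overline\chi(a),
\]
and likewise for $b$. So by \eqref{bias} these terms add up to $\eta^k\beta/2^{k-1}$. Finally, (A) gives $V(T)\ll_q(\log T)/T$ for each $\chi$, and Minkowski's inequality gives the bound for $\Sigma_{f_k}$.
\end{proof}

\section{Mean square of the error term and proof of Lemma \ref{lem-mean}}\label{sec-mean}

Let $0<\eps\le\frac12$ and $s=\frac12+\eps+it$. Writing $\rho'=\frac12+i\gamma'$ for $\gamma'\in\Gamma$, put
\[
R(s)=\int_0^\infty S_T(y)e^{-(\eps+it)y}dy=\sum_{|\gamma'|\le T}\frac{c_{\gamma'}}{s-\rho'},\qquad
W(s)=\frac{(k-1)!\,F_k'(s)}{s\,(\log\eps)^{k-1}}-R(s).
\]
By Lemma \ref{lem-laplace} and Plancherel's theorem, the expression under the limit in \eqref{abel} equals
\[
\frac\eps\pi\int_{-\infty}^\infty\Bigl|W(s)-\frac{(k-1)!\,F_k(s)}{s^2(\log\eps)^{k-1}}\Bigr|^2dt .
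\]
By Lemma \ref{lem-local}(i), the term subtracted from $W(s)$ has norm $O(\log(1/\eps))=o(\eps^{-1/2})$ in $L^2(dt)$. It is therefore enough to show that $\frac\eps\pi\int|W(s)|^2dt\to V(T)$.

On $I_\gamma$, substitute $t=\gamma+\eps u$, so that $s-\rho=\eps(1+iu)$. Then
\begin{equation}\label{split}
\frac\eps\pi\int_{-\infty}^\infty|W(s)|^2dt
=\sum_{\gamma\in\Gamma}\int_{-\infty}^\infty\mathbf 1_{I_\gamma}(\gamma+\eps u)\,\bigl|(s-\rho)W(s)\bigr|^2\,\frac{du}{\pi(1+u^2)} .
\end{equation}
We apply dominated convergence on $\Gamma\times\mathbb R$.

\medskip
\noindent\textbf{1) The pointwise limit.} Fix $\gamma$ and $u$. The indicator equals $1$ for small $\eps$, and Lemma \ref{lem-local}(ii) gives
\[
\lim_{\eps\to0^+}(s-\rho)W(s)=c_\gamma-c_\gamma\mathbf 1_{|\gamma|\le T}=c_\gamma\mathbf 1_{|\gamma|>T}.
\]

\noindent\textbf{2) The majorant.} We claim that, uniformly in $\eps$, $\gamma$ and $t\in I_\gamma$,
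\[
(s-\rho)W(s)\ll_T\frac{\ell_\gamma^k}{|\rho|}.
\]
Here $|s-\rho|\le1$ and $|s|\ge\frac12$, so $|s|\ge|\rho|/3$. The bound for the term containing $F_k'$ thus follows from Lemma \ref{lem-local}(i). For the finitely many terms of $R(s)$, use $|s-\rho'|\ge|s-\rho|$ if $|\gamma|\le2T+1$, and $|s-\rho'|\ge|\gamma|/2$ otherwise. This proves the claim. The resulting majorant, a constant multiple of $\ell_\gamma^{2k}|\rho|^{-2}(1+u^2)^{-1}$, is integrable over $\Gamma\times\mathbb R$ by \eqref{conv}.

\medskip
Since $\int_{\mathbb R}\frac{du}{\pi(1+u^2)}=1$, the right side of \eqref{split} tends to $\sum_{|\gamma|>T}|c_\gamma|^2=V(T)$. This proves Lemma \ref{lem-mean} and completes the proofs of Theorems \ref{thm-main} and \ref{thm-char}. \qed

\section{The logarithmic densities}

It remains to prove Theorem \ref{thm-density}. Let $D(v)=\mathbb P(X\le v)$. The variable $X$ is symmetric, and it has no atoms because it has an independent summand without atoms. So $D$ is continuous and $D(-v)=1-D(v)$.

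Each $L(s,\chi)$ has $\asymp T\log T$ zeros with $0<\gamma_\chi\le T$ for large $T$, so the amplitudes of the cosines in $X$ are square-summable but not summable. Given $v\in\mathbb R$ and $r>0$, a long enough partial sum of $X$ therefore lies within $r$ of $v$ with positive probability, while the independent tail is smaller than $r$ in absolute value with probability at least $\frac12$. Hence $D$ is strictly increasing.

By Corollary \ref{coro}, Theorem RS and the symmetry of $X$, the function $E_{f_k}(y)$ has the limiting distribution of $X+\eta^k2^{1-k}\beta$. So the set of $y$ with $E_{f_k}(y)>0$ has density $D(\eta^k2^{1-k}\beta)$. This number is $\delta_{f_k}(q;a,b)$, because $\Delta_{f_k}$ is constant on $[n,n+1)$ and $\log(1+1/n)=1/n+O(n^{-2})$. Finally, $\beta=0$ if both or neither of $a,b$ are squares, and $\beta<0$ if only $b$ is a square. The remaining assertions now follow from the properties of $D$. \qed

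\end{document}
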